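\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\newcommand{\K}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\EuScript A}
\newcommand{\barA}{\bar{\A}}
\newcommand{\B}{\EuScript B}
\newcommand{\DD}{\EuScript D}
\newcommand{\GG}{\EuScript G}
\newcommand{\VV}{\EuScript V}
\newcommand{\WW}{\EuScript W}
\newcommand{\id}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Localization for $A_\infty$-subalgebras]{Induced modules and localization for $A_\infty$-subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note gives a short proof of Seidel's localization theorem for $A_\infty$-subalgebras \cite[Theorem 4.1]{seidel}. The theorem belongs to homological algebra, although the reason for considering it comes from Fukaya categories of Lefschetz fibrations.

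Take an inclusion of $A_\infty$-algebras $\A \subset \B$. Tensoring with $(\B/\A)[-1]$ is an endofunctor $F$ of the homotopy category of $\A$-modules, and the boundary map of $0 \to \A \to \B \to \B/\A \to 0$ yields a natural transformation $T: F \to Id$. The inclusion also determines a curved $A_\infty$-algebra $\DD = \A \oplus t\B[[t]]$, whose curvature is $t$ times the unit. Seidel showed that passing from $\A$-modules to torsion $\DD$-modules has exactly the effect of inverting $T$, for triangulated as well as for dg categories. The full statement, which has no finiteness hypotheses, is Theorem \ref{th:main} below.

The original proof computes the cohomology of every step in the $t$-adic filtration of a morphism complex over $\DD$. That takes an inductive cancellation argument for a family of auxiliary bimodules, a spectral sequence for trivial extension algebras, and a reduction to that case \cite[Lemmas 3.4 and 3.5]{seidel}. Further explicit maps then identify the resulting direct system. We will not compute those cohomology groups at all. If one gives $t^i$ weight $2i-1$ instead of $i$, the graded pieces of positive weight become complexes of maps out of $\B \otimes_\A \cdots \otimes_\A \B \otimes_\A M$. Since $T$ vanishes after tensoring with $\B$, these pieces disappear when $T$ is inverted, and the theorem follows. The action map $\B \otimes_\A K \to K$ of a $\B$-module $K$ accounts both for that vanishing and for the invertibility of $T$ over $\DD$.

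Several ingredients are borrowed. The sequence $\cdots \to F^2M \to FM \to M$ is an Adams tower, and the proof that its maps are killed by tensoring with $\B$ is the usual one; see \cite[Section 2.1]{mnn}. Removing a filtration one layer at a time by maps which vanish on cohomology is the idea of the ghost lemma \cite{kelly,christensen}. Direct limits of morphism complexes are used to construct dg localizations in \cite{chen-wang}. Our Lemma \ref{th:criterion} is a variant of the formal criterion \cite[Lemma 1.3]{seidel}, and Lemma \ref{th:contract} is the version for modules of \cite[Lemma 5.3]{seidel}, which Seidel applies to Hochschild homology. Both are proved here. What we add is the weight filtration, and the observation that with it these elementary facts suffice. Beyond the basic formalism of $A_\infty$-modules and triangulated categories, the only result quoted is Drinfeld's comparison between dg quotients and Verdier quotients \cite{drinfeld}.

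\section{Recognizing a localization}

This section reduces the theorem to a statement about morphism spaces. All categories are linear over a field $\K$, and questions of size are settled by fixing a universe.

\subsection*{Inverting a natural transformation}
Let $F$ be an endofunctor of a category $V$, and $T: F \to Id$ a natural transformation. Define $T^p: F^p \to Id$ by $T^0_M = \id$ and $T^{p+1}_M = T^p_M \circ F^p(T_M)$. Naturality gives $T^{p+q}_M = T^p_M \circ T^q_{F^pM}$. The {\em localization of $V$ along $T$}, denoted by $Z$, has the objects of $V$ and morphism spaces
\begin{equation} \label{eq:z}
Hom_Z(M,N) = \varinjlim_p Hom_V(F^pM,N).
\end{equation}
The connecting maps are composition with $F^p(T_M)$, and the product of $x: F^pM \to N$ and $y: F^qN \to O$ is $y \circ F^q(x)$.

Suppose that a functor $G: V \to W$ inverts every $T_M$. Then it inverts $T^p_M$, hence also $F^p(T_M)$, and we get maps
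\begin{equation} \label{eq:compare}
\varinjlim_p Hom_V(F^pM,N) \longrightarrow Hom_W(GM,GN), \qquad x \longmapsto G(x)\, G(T^p_M)^{-1}.
\end{equation}
They take products to products, because $T^q_N \circ F^q(x) = x \circ T^q_{F^pM}$. Hence, if they are bijective, the product is well-defined on \eqref{eq:z}, and we have a fully faithful functor $Z \to W$. (In \cite{seidel}, well-definedness is obtained from the identity $F(T_M) = T_{FM}$, which we will not need.)

\subsection*{Quotient categories}
Now let $V = H^0(\VV)$ for a pre-triangulated dg category $\VV$. Write $V_{nil} \subset V$ and $\VV_{nil} \subset \VV$ for the full subcategories of objects $M$ with $T^p_M = 0$ for some $p$. The dg quotient $\VV/\VV_{nil}$ is obtained from $\VV$ by freely adjoining, for each such $M$, an endomorphism $\varepsilon_M$ of degree $-1$ with $\partial\varepsilon_M = \id$ \cite[Section 3.1]{drinfeld}. Since we work over a field, \cite[Theorem 3.4]{drinfeld} says that this construction induces the Verdier quotient on the associated triangulated categories. In particular, the canonical maps
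\begin{equation} \label{eq:drinfeld}
Hom_{V/V_{nil}}(M,N[k]) \longrightarrow H^k(hom_{\VV/\VV_{nil}}(M,N))
\end{equation}
are isomorphisms.

\begin{lemma} \label{th:criterion}
Let $\GG: \VV \to \WW$ be a dg functor to a pre-triangulated dg category, inducing $G: V \to W$ on $H^0$. Assume that $G$ inverts every $T_M$, that the maps \eqref{eq:compare} are bijective, and that the objects $GM$ generate $W$ under shifts and cones. Then $Z \to W$ is an equivalence, and $\GG$ extends to a quasi-equivalence $\VV/\VV_{nil} \to \WW$.
\end{lemma}

\begin{proof}
Any morphism $GM \to GN$ has the form $G(x)G(T^p_M)^{-1}$, so its cone is isomorphic to the image of the cone of $x$. The essential image of $G$ is therefore closed under shifts and cones, hence is all of $W$. This proves the first claim.

By injectivity of \eqref{eq:compare}, a morphism $x: M \to N$ satisfies $G(x) = 0$ if and only if $x \circ T^p_M = 0$ for some $p$. Taking $x = \id$ shows that $V_{nil}$ is the kernel of $G$. In particular, it is thick and contains the cones of the $T^p_M$. So $G$ descends to $V/V_{nil}$, where the $T^p_M$ are invertible. The descended functor is full by surjectivity of \eqref{eq:compare}. It is faithful: if it kills a fraction $xs^{-1}$, then $x \circ T^p = 0$ for some $p$, so $x$ is zero in $V/V_{nil}$. Hence it is an equivalence. Finally, extend $\GG$ by sending each $\varepsilon_M$ to a contracting homotopy of $\GG M$. By \eqref{eq:drinfeld}, the extension is a quasi-equivalence.
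\end{proof}

\section{$A_\infty$-modules\label{sec:modules}}

We recall the standard definitions, in a notation which keeps the later formulae short. The signs agree with those in \cite{seidel}.

\subsection*{Conventions}
An $A_\infty$-algebra $\A$ has operations $\mu^n_\A: \A[1]^{\otimes n} \to \A[1]$ of degree $1$, for $n \geq 1$. Write $\|a\| = |a|-1$. All algebras have a strict unit $e$, which means that
\begin{equation} \label{eq:unit}
\mu^2_\A(e,a) = a, \qquad (-1)^{\|a\|}\mu^2_\A(a,e) = -a, \qquad \mu^n_\A(\dots,e,\dots) = 0 \;\text{ for } n \neq 2.
\end{equation}
Set $\barA = \A/\K e$ and $\TT(\A) = \bigoplus_{r \geq 0} \A[1]^{\otimes r}$. For a graded vector space $M$, we refer to $u = a_1 \otimes \cdots \otimes a_r \otimes m \in \TT(\A) \otimes M$ as a {\em word}, with {\em letters} $a_j$. A graded map $\phi: \TT(\A) \otimes M \to N$ extends to one with values in $\TT(\A) \otimes N$,
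\begin{equation}
\hat\phi(u) = \sum_k (-1)^{|\phi|\ast}\, a_1 \otimes \cdots \otimes a_k \otimes \phi(a_{k+1},\dots,a_r,m).
\end{equation}
Here and below, $\ast = \|a_1\| + \cdots + \|a_k\|$.

\subsection*{The dg category of modules}
Given a map $\mu_M: \TT(\A) \otimes M \to M$ of degree $1$, put
\begin{equation} \label{eq:bar}
d_M(u) = \hat\mu_M(u) + \sum_{k,n} (-1)^\ast\, a_1 \otimes \cdots \otimes a_k \otimes \mu^n_\A(a_{k+1},\dots,a_{k+n}) \otimes \cdots \otimes m.
\end{equation}
One calls $M$ an $\A$-module if $\mu_M d_M = 0$, $\mu_M(e,m) = m$, and $\mu_M$ vanishes on all longer words containing $e$. A pre-homomorphism between modules is a graded map $\phi: \TT(\A) \otimes M \to N$ which vanishes on all words containing $e$. Both $d_M$ and $\hat\phi$ descend from $\TT(\A)$ to $\TT(\barA)$. The formulae
\begin{equation} \label{eq:dg}
\partial\phi = \mu_N \hat\phi - (-1)^{|\phi|} \phi\, d_M, \qquad \psi \circ \phi = \psi\hat\phi
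\end{equation}
define a pre-triangulated dg category $\VV = mod(\A)$. From now on, $V = H^0(\VV)$.

Suppose that $M' \subset M$ is a submodule, with quotient $M''$. After choosing a linear splitting, the off-diagonal part of $\mu_M$ is a degree $1$ cocycle in $hom_\VV(M'',M')$, called the boundary map. Its cone is $M$, so there is an exact triangle
\begin{equation} \label{eq:extension}
M''[-1] \longrightarrow M' \longrightarrow M \longrightarrow M''.
\end{equation}

\section{Induction from a subalgebra}

Fix an $A_\infty$-algebra $\B$, and a subalgebra $\A$ containing its unit. In this section we describe $F$ and $T$ in terms of induced modules, and show that induction annihilates $T$.

\subsection*{Induced modules}
For an $\A$-module $M$, let $JM = \B[1] \otimes_\A M$ be the induced $\B$-module; the shift is there to remove signs. As a graded vector space, $JM = \B[1] \otimes \TT(\barA) \otimes M$. For $u = a_1 \otimes \cdots \otimes a_s \otimes m$, the structure map is
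\begin{equation} \label{eq:induced}
\mu_{JM}(b_1,\dots,b_r,b \otimes u) = \sum_n \mu_\B(b_1,\dots,b_r,b,a_1,\dots,a_n) \otimes a_{n+1} \otimes \cdots \otimes m,
\end{equation}
to which one adds $(-1)^{\|b\|}\, b \otimes d_M(u)$ when $r = 0$. We regard $\B$-modules as $\A$-modules by restriction. Then $J$ is a dg functor $\VV \to \VV$, where $J(\phi)$ is $\id \otimes \hat\phi$ on $JM$, and is zero on $\A[1]^{\otimes r} \otimes JM$ for $r>0$.

\subsection*{Unit and action}
For an $\A$-module $M$ and a $\B$-module $K$, we have the usual maps
\begin{align}
& \eta_M \in hom^{-1}_\VV(M,JM), && \eta_M(u) = e \otimes u, \\
& c_K \in hom^1_\VV(JK,K), && c_K(a_1,\dots,a_r,b \otimes u) = \mu_K(a_1 \otimes \cdots \otimes a_r \otimes b \otimes u).
\end{align}
Both are cocycles. In $(\partial\eta_M)(u)$, the expression $e \otimes d_M(u)$ occurs twice with opposite signs, and the terms containing $\mu^2(e,a_1)$ and $\mu^2(a_1,e)$ cancel by \eqref{eq:unit}; all other terms are zero. The equation $\partial c_K = 0$ is the $\B$-module equation for $K$. Indeed, $\mu_K \hat{c}_K$ collects the terms of that equation whose inner operation is a $\mu_K$ having $b$ among its inputs, and $c_K d_{JK}$ collects the rest. Note also that $\eta$ is natural in $M$.

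\subsection*{The natural transformation}
Let $J_0M = \A[1] \otimes_\A M \subset JM$ be the $\A$-submodule where $b \in \A$. This is the shifted bar resolution of $M$, and $\eta_M: M \to J_0M[-1]$ is an isomorphism in $V$. (Its inverse is $c_M$, formed for the pair $\A \subset \A$. One has $c_M \circ \eta_M = \id$, while $\id - \eta_M \circ c_M$ is the differential of $(a_1,\dots,a_r,a \otimes u) \mapsto e \otimes a_1 \otimes \cdots \otimes a_r \otimes a \otimes u$.) Set
\begin{equation}
FM = (\B/\A)[-1] \otimes_\A M = (JM/J_0M)[-2].
\end{equation}
By definition, $T_M: FM \to M$ is the boundary map of $J_0M[-1] \subset JM[-1]$, followed by the isomorphism $J_0M[-1] \cong M$. This boundary map is that of $\A \subset \B$ tensored with $M$, so $T$ is the natural transformation from \cite[Section 4]{seidel}. Rotating \eqref{eq:extension} gives an exact triangle in $V$ (up to signs of the arrows, which play no role),
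\begin{equation} \label{eq:triangle}
JM[-2] \xrightarrow{\;\pi_M\;} FM \xrightarrow{\;T_M\;} M \xrightarrow{\;\eta_M\;} JM[-1].
\end{equation}
Here $\pi_M$ is the projection, which is natural in $M$.

\begin{lemma} \label{th:ghost}
For all $M$ and $p \geq 0$, the morphism $J(F^p(T_M))$ is zero in $V$.
\end{lemma}

\begin{proof}
The map $J(\eta_M)$ takes $b \otimes a_1 \otimes \cdots \otimes a_s \otimes m$ to
\[
\sum_k (-1)^{\|b\|+\ast}\, b \otimes a_1 \otimes \cdots \otimes a_k \otimes (e \otimes a_{k+1} \otimes \cdots \otimes m).
\]
When we compose with $c_{JM}$, the elements $b$ and $e$ become inputs of the same operation $\mu_\B$. By \eqref{eq:unit}, only $(-1)^{\|b\|}\mu^2_\B(b,e) = -b$ survives. Hence $c_{JM} \circ J(\eta_M) = -\id$. Since $\eta_M \circ T_M = 0$ in $V$, it follows that $J(T_M) = 0$.

It remains to see that $J(f) = 0$ implies $J(F(f)) = 0$, for a morphism $f: X \to Y$ in $V$. We have $F(f) \circ \pi_X = \pi_Y \circ J(f)[-2] = 0$, so $F(f)$ factors through $T_X$ by \eqref{eq:triangle}. Now use $J(T_X) = 0$.
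\end{proof}

\section{Modules over the curved algebra}

We now bring in $\DD$, and filter the morphism complexes between pullback modules. The hypotheses of Lemma \ref{th:criterion} are then checked in turn, which gives Theorem \ref{th:main}.

\subsection*{Torsion modules}
Let $t$ be a variable of degree $2$. The curved $A_\infty$-algebra $\DD = \A \oplus t\B[[t]]$ has the $t$-linear extensions of $\mu^n_\B$ as its operations for $n \geq 1$, and curvature $\mu^0_\DD = te$. It is filtered by $\DD_{\geq 0} = \DD$ and $\DD_{\geq i} = t^i\B[[t]]$ for $i>0$. Modules and pre-homomorphisms over $\DD$ are defined as in Section \ref{sec:modules}, with tensor products still taken over $\K$, and with $n = 0$ allowed in \eqref{eq:bar}.

Following \cite[Section 4]{seidel}, a module $X$ is {\em torsion} if it has a finite decreasing filtration, going from $X$ to $0$, such that
\begin{equation}
\mu_X(\DD_{\geq i_1},\dots,\DD_{\geq i_r},X_{\geq j}) \subset X_{\geq i_1 + \cdots + i_r + j}.
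\end{equation}
A pre-homomorphism $\phi$ out of $X$ is {\em continuous} if there is a $q$, independent of $r$, such that
\begin{equation} \label{eq:continuous}
\phi(\DD_{\geq i_1},\dots,\DD_{\geq i_r},X) = 0 \quad \text{whenever } i_1 + \cdots + i_r > q.
\end{equation}
Torsion modules and continuous pre-homomorphisms form a dg category $\WW = modt(\DD)$. It is pre-triangulated: to filter the cone of a continuous cocycle, raise the indices in the filtration of the target by a large constant. Pullback along the projection $\DD \to \A$ is a dg functor $\GG: \VV \to \WW$. We write $W = H^0(\WW)$ and $G = H^0(\GG)$.

The successive quotients $X_{\geq j}/X_{\geq j+1}$ of a torsion module are pullbacks, since $\DD_{\geq 1}$ acts trivially on them. The boundary maps of the inclusions $X_{\geq j+1} \subset X_{\geq j}$ are continuous, since the filtration is finite. Hence the triangles \eqref{eq:extension} exist in $W$, and show that the objects $GM$ generate $W$.

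\subsection*{The weight filtration}
For $\A$-modules $M$ and $N$, write $C(M,N) = hom_\WW(\GG M,\GG N)$. By \eqref{eq:continuous}, an element of this complex is determined by its values on words each of whose letters either lies in $\A$, or is of the form $t^ib$ with $i \geq 1$ and $b \in \B$. Call letters of the second kind {\em marked}. The {\em type} of a word is the sequence $I = (i_1,\dots,i_l)$ of exponents of its marked letters, and its {\em weight} is
\begin{equation}
w(I) = (2i_1-1) + \cdots + (2i_l-1).
\end{equation}
Continuity means precisely that $\phi$ is supported on finitely many types. Thus $C(M,N) = \bigoplus_I C_I(M,N)$ as a graded vector space, where $C_I$ consists of the maps supported on words of type $I$. Erasing the powers of $t$ turns such a word into an element of
\[
\TT(\barA) \otimes \big(\B[1] \otimes \TT(\barA)\big)^{\otimes l} \otimes M = \TT(\barA) \otimes J^lM.
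\]
This gives an identification of graded vector spaces
\begin{equation} \label{eq:type}
C_I(M,N) = hom_\VV(J^lM,N)[2i_1 + \cdots + 2i_l].
\end{equation}
Only the empty type has weight $0$, and in that case the identification is given by $\GG$.

\begin{lemma} \label{th:weight}
Take $\phi \in C_I(M,N)$, and use \eqref{eq:type}.

(i) The component of $\partial\phi$ of type $I$ is the differential of $\phi$ in $hom_\VV(J^lM,N)$. All other nonzero components have weight less than $w(I)$.

(ii) For $f \in hom^0_\VV(M',M)$, the composition $\phi \circ \GG(f)$ lies in $C_I(M',N)$, and corresponds to $\phi \circ J^l(f)$.
\end{lemma}

\begin{proof}
Evaluate $\partial\phi$ on a word $u$, using \eqref{eq:bar} and \eqref{eq:dg}. Each term applies $\phi$ to a word $u'$ obtained from $u$. Since marked letters act trivially on $M$ and $N$, there are three possibilities.
\begin{itemize}
\item[(a)] The other operation in the term is $\mu_M$ or $\mu_N$ with no marked input, or else $\mu^n_\DD$, $n \geq 1$, with at most one marked input. Then $u'$ has the same type as $u$.
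\item[(b)] The operation is $\mu^n_\DD$ with $j \geq 2$ marked inputs. These are merged into one, and their exponents add up. The weight of $u'$ exceeds that of $u$ by $j-1$.
\item[(c)] The operation is $\mu^0_\DD$, which inserts $te$. The weight of $u'$ exceeds that of $u$ by $1$.
\end{itemize}
A term can be nonzero only if $u'$ has type $I$. Hence (b) and (c) contribute only in weights less than $w(I)$. By iterating \eqref{eq:induced}, one sees that the terms (a) are exactly those of $\mu_N\hat\phi - (-1)^{|\phi|}\phi\, d_{J^lM}$. The signs are the same Koszul signs on both sides, because $t$ has even degree. This proves (i). In (ii), both compositions apply $\hat{f}$ to the part of the word following the last marked letter (the whole word if $l = 0$), and then apply $\phi$.
\end{proof}

\begin{lemma} \label{th:contract}
For any $\B$-module $K$, the object $GK$ is zero in $W$. Consequently, $G(T_M)$ is invertible for every $\A$-module $M$.
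\end{lemma}

\begin{proof}
Let $h \in C_{(1)}(K,K)$ be the element of degree $-1$ corresponding to $c_K$ under \eqref{eq:type}. In $\partial h$, the terms (a) add up to $\partial c_K = 0$. The terms (b) vanish, since merging produces an exponent greater than $1$. The terms (c) can be nonzero only on words without marked letters, where they give
\[
(\partial h)(a_1,\dots,a_r,m) = \sum_k (-1)^\ast \mu_K(a_1,\dots,a_k,e,a_{k+1},\dots,a_r,m).
\]
This is $m$ for $r = 0$, and zero otherwise. So $\partial h = \id$. For the second claim, take $K = JM$ and apply $G$ to \eqref{eq:triangle}.
\end{proof}

\subsection*{Passing to the limit}
Lemma \ref{th:contract} shows that the maps \eqref{eq:compare} are defined. One hypothesis remains to be checked.

\begin{lemma} \label{th:limit}
The maps \eqref{eq:compare} are bijective.
\end{lemma}

\begin{proof}
Choose cocycles $f_p \in hom^0_\VV(F^{p+1}M,F^pM)$ representing $F^p(T_M)$, and form the direct limit of complexes
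\[
L = \varinjlim_p C(F^pM,N)
\]
with respect to composition with $\GG(f_p)$. By Lemma \ref{th:weight}, the summands of weight $\leq w$ define subcomplexes $L_w$, with $L_0 \subset L_1 \subset \cdots$ and union $L$. The first of them is $L_0 = \varinjlim_p hom_\VV(F^pM,N)$. For $w>0$, the quotient $L_w/L_{w-1}$ is a direct sum of shifts of complexes
\[
\varinjlim_p hom_\VV(J^lF^pM,N), \qquad l \geq 1,
\]
whose connecting maps are composition with $J^l(f_p)$. By Lemma \ref{th:ghost}, $J(f_p)$ is a coboundary, hence so is $J^l(f_p)$. The connecting maps are therefore zero on cohomology. Since cohomology commutes with direct limits, each $L_w/L_{w-1}$ is acyclic. So is each $L_w/L_0$, by induction, and so is their union $L/L_0$. Taking $H^0$ of the inclusion $L_0 \subset L$, we find that $G$ induces an isomorphism
\[
\varinjlim_p Hom_V(F^pM,N) \longrightarrow \varinjlim_p Hom_W(GF^pM,GN).
\]
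Composition with $G(T^p_M)^{-1}$ identifies the direct system on the right with the constant system $Hom_W(GM,GN)$, and turns this isomorphism into \eqref{eq:compare}.
\end{proof}

We have seen that the pullback modules generate $W$, that $G$ inverts $T$, and that \eqref{eq:compare} is bijective. Lemma \ref{th:criterion} now yields Seidel's theorem.

\begin{theorem} \label{th:main}
Let $\B$ be a strictly unital $A_\infty$-algebra over a field, and $\A \subset \B$ a subalgebra containing the unit. Pullback along $\DD \to \A$ extends to a quasi-equivalence
\[
mod(\A)/\VV_{nil} \longrightarrow modt(\DD),
\]
where $\VV_{nil}$ consists of the modules $M$ with $T^p_M = 0$ for $p \gg 0$. It also induces an equivalence between the localization of $H^0(mod(\A))$ along $T$ and $H^0(modt(\DD))$. \qed
\end{theorem}

\begin{remark}
The geometric applications in \cite[Section 6]{seidel} use algebras over $R = \K^d$. The proof covers that case too: take tensor products over $R$, set $\barA = \A/Re$, and choose splittings compatible with the idempotents of $R$.
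\end{remark}

\end{document}
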